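\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Total variation approximation of random orthogonal matrices under adaptive measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any fixed block of $o(n)$ entries of a rescaled Haar-distributed orthogonal matrix is close in total variation to a block of independent Gaussians. We determine what happens when each observation may be chosen in light of the earlier ones. For entries, in any pattern, the threshold is still $n$. For linear functionals it drops to $n^{2/3}$: the largest total variation distance attainable with $k$ measurements has order $\min(1,k^{3/2}/n)$. More generally, for a bi-invariant matrix with bounded spectrum whose first non-Gaussian spectral moment is the $m$th, the threshold is $n^{1-1/(2m-1)}$. The method also gives the number of adaptive measurements needed to estimate a continuous spectral sum, in terms of best polynomial approximation.
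\end{abstract}

\section{Introduction}

Let $U$ be Haar-distributed on the orthogonal group $\mathcal O(n)$, and let $G$ be an $n\times n$ matrix of independent standard Gaussian variables. How much of $\sqrt n\,U$ must one see in order to tell it from $G$? Borel \cite{Borel} showed that one entry is not enough, and Diaconis and Freedman \cite{DF} showed that $o(n)$ entries of one column are not enough. Diaconis asked for the largest block with this property. After work of Diaconis, Eaton and Lauritzen \cite{DEL} and of Jiang \cite{Jiang}, the answer was found independently by Stewart \cite{Stewart} and by Jiang and Ma \cite{JM}.

\begin{theorem}[Stewart, Jiang--Ma]\label{T:block}
If $p_nq_n=o(n)$, then the total variation distance between the upper left $p_n\times q_n$ blocks of $\sqrt n\,U$ and $G$ tends to zero.
\end{theorem}

Jiang and Ma also showed that the conclusion fails when $p_nq_n/n$ has a positive limit. In the Wasserstein metric, the condition $k=o(n)$ suffices for any $k$ linear functionals \cite{CM}. Write $\ip AB=\tr(A^TB)$.

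\begin{theorem}[Chatterjee--Meckes]\label{T:CM}
Let $A_1,\dots,A_k$ be fixed orthonormal $n\times n$ matrices, where $n\ge2$. The $L_1$-Wasserstein distance between $(\ip{A_t}{\sqrt n\,U})_{t\le k}$ and a standard Gaussian vector is at most $\sqrt2\,k/(n-1)$.
\end{theorem}

In these theorems, and in the recent hiding theorems for boson sampling \cite{SGGM,Zhao}, the part of the matrix to be examined is fixed in advance. An observer who wants to detect orthogonality is under no such restriction.

A \emph{strategy} with $k$ measurements, applied to a matrix $X$, successively chooses real matrices $A_1,\dots,A_k$ and receives the exact values $y_t=\ip{A_t}X$. Each $A_t$ is a Borel function of $y_1,\dots,y_{t-1}$ and of auxiliary randomness. The answers, together with that randomness, form the \emph{transcript}. In an \emph{entry strategy}, each $A_t$ has the form $e_ie_j^T$. For random matrices $X$ and $X'$, let $\Delta_k(X,X')$ be the supremum over strategies of the distance
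\[
d_{TV}(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|
\]
between the laws of the two transcripts. Let $\Delta_k^{\rm ent}(X,X')$ be the supremum over entry strategies. Our main result is the following.

\begin{theorem}\label{T:main}
There are absolute constants $c,C,k_0>0$ such that, for all $k$ and $n$,
\[
\Delta_k^{\rm ent}(\sqrt n\,U,G)\le \frac{Ck}{n}
\qquad\text{and}\qquad
\Delta_k(\sqrt n\,U,G)\le\frac{Ck^{3/2}}{n},
\]
and, for all $k,n\ge k_0$,
\[
\Delta_k(\sqrt n\,U,G)\ge c\min\Big(1,\frac{k^{3/2}}n\Big).
\]
\end{theorem}

The first bound contains Theorem \ref{T:block}, and its threshold is sharp by \cite{JM}. The other two show that adaptivity lowers the threshold for linear functionals from $n$ to exactly $n^{2/3}$. Two rounds are enough to achieve this. Reading $k/2$ entries of the first column reveals a direction in which that column has squared length about $k/(2n)$. The other columns have slightly too little variance in this direction, and $k/2$ further measurements detect the deficit once $\sqrt k\cdot k/n$ is large. The upper bound says that no number of rounds does better.

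The exponent $2/3$ is the first of a sequence. For a real diagonal matrix $D$, put $\mu_j(D)=n^{-1}\tr D^{2j}$. The corresponding moments for $G/\sqrt n$ converge to the Catalan numbers $\Cat_j$. Throughout, $V$ is an independent copy of $U$, and $\|\cdot\|$ is the operator norm.

\begin{theorem}\label{T:general}
Fix $K\ge1$ and an integer $m\ge2$. Let $X=\sqrt n\,UDV^T$, where $\|D\|\le K$ and $|\mu_j(D)-\Cat_j|\le K/n$ for $1\le j<m$. Put
\[
\delta=\frac{k^{m-1/2}}{n^{m-1}}+\frac{\sqrt k}{n}.
\]
Then $\Delta_k(X,G)\le C\delta$ and $\Delta_k^{\rm ent}(X,G)\le Ck/n$, where $C$ depends only on $K$ and $m$.

If moreover $\mu_m(D)$ stays bounded away from $\Cat_m$ as $n\to\infty$, and $k/n^{1-1/(2m-1)}\to\infty$, then $\Delta_k(X,G)\to1$.
\end{theorem}

The upper bounds in Theorem \ref{T:main} are the case $D=I$, $m=2$.

Linear measurements are also a standard model of access to a large matrix. Li, Nguyen and Woodruff \cite{LNW} studied the estimation of Schatten norms from nonadaptive measurements. Adaptive measurements have been studied for testing problems \cite{NSW,RWZ} and for low-rank recovery \cite{KW}. Our method settles the adaptive problem for spectral sums of contractions. For a continuous function $f$ on $[0,1]$, let $E_m(f)$ be its uniform distance from the polynomials of degree at most $m$.

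\begin{theorem}\label{T:sums}
Suppose that $m\ge2$ and $E_m(f)<\varepsilon<E_{m-1}(f)$. Let $k(n)$ be the least number of adaptive measurements from which $n^{-1}\tr f(M^TM)$ can be estimated to within $\varepsilon$, with probability at least $2/3$, for every real $n\times n$ matrix $M$ with $\|M\|\le1$. Then, for large $n$,
\[
c\,n^{1-1/(2m-1)}\le k(n)\le C\,n^{1-1/(2m-1)},
\]
where $c,C>0$ depend only on $f$ and $\varepsilon$.
\end{theorem}

For example, $E_m(\sqrt x)$ has order $1/m$ by Bernstein's theorem. Estimating the normalized nuclear norm to a fixed small accuracy $\varepsilon$ therefore takes $n^{1-\Theta(\varepsilon)}$ measurements.

The proof in \cite{Stewart} starts from the explicit density of a block, and that in \cite{CM} uses smooth test functions of a fixed projection. Neither is available here, because the subspace being observed may depend discontinuously on the matrix. Instead, we give each Gaussian answer an independent imaginary part. The measurements then define a complex matrix-valued martingale $Z$, all of whose holomorphic polynomials are martingales, whatever the strategy. Up to exponentially small errors, the likelihood ratio is a truncated conditional expectation of $e^{\Psi(Z)}$, where $\Psi$ is the non-Gaussian part of the cumulant generating function. Orthogonality of the measurements lets us bound $\Psi(Z)$ by its gradient, which is smaller by a factor $\sqrt k$ than the pointwise bound for $\Psi$. To carry this out we need cumulant estimates up to an order proportional to $n$.

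Several ingredients come from elsewhere. The formula for the likelihood ratio is a truncated form of the inversion of the Segal--Bargmann transform \cite{Hall}. Our cumulant recursion is a Schwinger--Dyson equation, as in \cite{CGM}. The role of free cumulants in low-rank spherical integrals is known from \cite{GM,BG}. Martingale bounds for adaptive Gaussian protocols appear in \cite{GSTW}, and exponents of the form $1-1/j$ occur in the Forrelation problem \cite{AA,BS}. Our estimator is an adaptive relative of the cycle estimators of \cite{LNW,KV}. The duality between moment matching and polynomial approximation is standard in statistics \cite{LNS}.

Section \ref{S:main} proves the upper bounds on the distances in Theorems \ref{T:main} and \ref{T:general}. Section \ref{S:opt} proves their optimality, and Theorem \ref{T:sums}. The cumulant estimates used in both sections are proved in Section \ref{S:cum}, and four auxiliary lemmas are collected in the appendix.

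\section{Proof of the Main Theorem}\label{S:main}

Let $X$ be as in Theorem \ref{T:general}. The constants $c,C>0$ depend only on $K$ and $m$ and may change from line to line. The upper bounds are trivial unless $n$ is large and $k\le\kappa n$, where $\kappa>0$ is a constant that we may take as small as we wish.

Call a quantity \emph{negligible} if it is uniformly $O(e^{-cn})$. A ball of radius $\sqrt n$ in dimension at most $k$ has volume at most $(2\pi en/k)^{k/2}$. Hence, for small $\kappa$, a negligible quantity stays negligible after integration over such a ball, or after multiplication by $C^k$.

We extend $\ip\cdot\cdot$ and the dot product bilinearly to complex arguments. We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, and $\|\xi\|_2=(\E|\xi|^2)^{1/2}$.

By conditioning, it is enough to treat deterministic strategies. We may also assume that $A_1,\dots,A_k$ are orthonormal for every $y\in\R^k$: apply the Gram--Schmidt procedure as the measurements are made, and replace any redundant measurement by a new one. This loses no information, and entry strategies can be kept entry strategies. The transcript of $G$ then has the standard Gaussian density $\gamma$ on $\R^k$. Write
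\[
PB=(\ip{A_t}B)_{t\le k},\qquad P^*z=\sum_tz_tA_t,
\]
remembering that $P$ depends on $y$. Put $\phi(Z)=\E e^{\ip ZX}$. By Lemma \ref{L:density}, the transcript of $X$ has density
\begin{equation}\label{E:density}
p(y)=(2\pi)^{-k}\int_{\R^k}e^{-i\theta\cdot y}\phi(iP^*\theta)\,d\theta .
\end{equation}

We next describe $\phi$. Define words by $w_0(Z)=I$ and $w_{r+1}(Z)=Zw_r(Z^T)$, so that $w_3(Z)=ZZ^TZ$. A \emph{trace monomial} of degree $d$ is a function
\[
w_s(Z)\prod_i\tr w_{2j_i}(Z),\qquad s\ge0,\quad j_i\ge1,\quad s+2\sum_ij_i=d.
\]
For a linear combination $T$ of trace monomials of degree $d$, let $\|T\|_*$ be the infimum, over all such representations of $T$, of the sum of the absolute values of the coefficients. If $d$ is odd, then $|T(Z)|\le\|T\|_*|Z|^d$, and $T$ is $d\|T\|_*r^{d-1}$-Lipschitz on the ball of radius $r$.

Fix $\lambda\in(0,1/4]$, small in terms of $K$. Let $\Lambda$ be the Taylor polynomial of $\log\phi$ of degree $L=\lfloor\lambda n\rfloor$, and put $\Psi(Z)=\Lambda(Z)-\frac12\ip ZZ$. By Lemma \ref{L:cum}, $\Psi(0)=0$ and
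\begin{equation}\label{E:Psi}
\nabla\Psi=\sum_{d<L,\ d\text{ odd}}n^{(1-d)/2}T_d,\qquad
\|T_d\|_*\le(32K^2)^d,\qquad
\|T_d\|_*\le\frac Cn\ \text{ if }d\le2m-3,
\end{equation}
where $T_d$ has degree $d$. Choose $R=\rho\sqrt n$, with $\rho>0$ so small that on the complex ball $|Z|\le2R$,
\begin{equation}\label{E:ball}
|\phi-e^{\Lambda}|\le2e^{-n},\qquad |\Psi(Z)|\le\frac{|Z|^2}{12},\qquad \nabla\Psi\text{ is }\tfrac1{12}\text{-Lipschitz}.
\end{equation}
The first property comes from Lemma \ref{L:cum}, and the other two from \eqref{E:Psi}. The constant $\kappa$ is chosen last.

Let $\beta_s$ be a complex Brownian motion with independent standard real and imaginary parts, and let $(\F_s)$ be its filtration. Put $y_t+ig_t=\beta_t-\beta_{t-1}$, run the strategy with the answers $y_t$, and define
\[
Z_s=\int_0^sA_{\lceil u\rceil}\,d\beta_u\quad(0\le s\le k),\qquad Z=Z_k=P^*(y+ig).
\]
The vector $g$ is independent of $(y,P)$. Since $|Z|^2$ is chi-squared with $2k$ degrees of freedom, direct computation and Doob's inequality give
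\begin{equation}\label{E:chi}
\E|Z|^{2d}\le(2(k+d))^d,\qquad \E e^{|Z|^2/3}=3^k,\qquad
\Pp\Big(\sup_s|Z_s|\ge3\sqrt k\Big)\le(3e^{-3})^k\le e^{-k}.
\end{equation}

The first lemma controls the effect of adaptivity.

\begin{lemma}\label{L:bessel}
For every polynomial $F$ in the entries of a complex matrix, and all stopping times $\sigma\le\tau\le k$,
\[
\E\big[|F(Z_\tau)-F(Z_\sigma)|^2\,\big|\,\F_\sigma\big]\le2\,\E\big[|P\nabla F(Z_\tau)|^2\,\big|\,\F_\sigma\big].
\]
\end{lemma}

\begin{proof}
Since $(d\beta)^2=0$, It\^o's formula reads $dF(Z_s)=\ip{A_{\lceil s\rceil}}{\nabla F(Z_s)}\,d\beta_s$. Thus $F(Z_s)$ is a martingale, and so is each entry of $\nabla F(Z_s)$. The left side of the asserted inequality equals
\[
2\,\E\Big[\int_\sigma^\tau|\ip{A_{\lceil s\rceil}}{\nabla F(Z_s)}|^2\,ds\,\Big|\,\F_\sigma\Big].
\]
The matrix $A_{\lceil s\rceil}$ is $\F_s$-measurable. On the event $\{\sigma\le s<\tau\}$, we therefore have
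\[
\ip{A_{\lceil s\rceil}}{\nabla F(Z_s)}=\E\big[\ip{A_{\lceil s\rceil}}{\nabla F(Z_\tau)}\,\big|\,\F_s\big].
\]
Apply Jensen's inequality and enlarge the range of integration to $[0,k]$. The resulting integral is $\sum_t|\ip{A_t}{\nabla F(Z_\tau)}|^2=|P\nabla F(Z_\tau)|^2$.
\end{proof}

The second lemma concerns a fixed orthonormal system. Put $\psi=\Psi\circ P^*$. For $x\in\R^k$, let $\Omega_x$ be the cylinder of those $\theta$ whose components parallel and orthogonal to $x$ both have length at most $R$. If $x=0$, use any axis.

\begin{lemma}\label{L:invert}
Define
\[
q(x)=(2\pi)^{-k}\int_{|\theta|\le R}e^{-|\theta|^2/2+\psi(i\theta)-i\theta\cdot x}\,d\theta,\qquad
\ell(x)=\mathbf 1_{\{|x|\le R\}}\,\E_g\big[e^{\psi(x+ig)};\,g\in\Omega_x\big].
\]
Then $q(x)-\gamma(x)\ell(x)$ is negligible, uniformly in $x$ and $P$.
\end{lemma}

\begin{proof}
Rotate coordinates so that $x=|x|e_1$. The integrand is the value at $z=i\theta$ of the entire function
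\[
H(z)=\exp\big(\tfrac12z\cdot z-z\cdot x+\psi(z)\big).
\]
Put $s_0=\min(|x|,R)$. For $\theta\in\Omega_x$ and $0\le s\le s_0$, the bound \eqref{E:ball} gives
\[
\log|H(se_1+i\theta)|\le\frac{s^2}2-s|x|-\frac{|\theta|^2}2+\frac{R^2}4 .
\]
This is at most $-R^2/4$ if $|\theta|\ge R$ or if $s=R$.

We may therefore enlarge the domain of integration to $\Omega_x$, and then use Cauchy's theorem in the first variable to move $\re z_1$ from $0$ to $s_0$. Both steps have negligible cost. If $|x|>R$, the remaining integral is negligible as well. Otherwise it equals $\gamma(x)\ell(x)$, because
\[
H(x+i\theta)=e^{-|x|^2/2-|\theta|^2/2+\psi(x+i\theta)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:master}
For every strategy, the total variation distance between the transcripts of $X$ and $G$ is at most $C\|P\nabla\Psi(Z)\|_2+Ce^{-cn}$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:decay}, the part of \eqref{E:density} with $|\theta|>R$ is at most
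\[
(1+c\rho^2)^{-cn/2}\int_{\R^k}(1+c|\theta|^2/n)^{-cn/2}\,d\theta\le C^k(1+c\rho^2)^{-cn/2},
\]
which is negligible. By \eqref{E:ball} and Lemma \ref{L:invert}, $p(y)-\gamma(y)\ell(y)$ is negligible, where $\ell(y)$ is formed with the system $P$ belonging to $y$. Since $p\ge0$,
\begin{equation}\label{E:tv}
d_{TV}=\int(\gamma-p)_+\le\E\min(1,|1-\ell(y)|)+Ce^{-cn}.
\end{equation}

Fix $y$ with $|y|\le R$, and with it $P$. Put
\[
F(g)=\psi(y+ig),\qquad u(g)=|\nabla\psi(y+ig)|,\qquad a^2=\E_gu^2,\qquad b^2=\E_g|F|^2 .
\]
Suppose first that $a,b\le1$. Let $\nu$ be the standard Gaussian measure conditioned on $\Omega_y$, a set whose complement has negligible probability. As $\Omega_y$ is convex, $\nu$ satisfies the logarithmic Sobolev inequality with the Gaussian constant. Two consequences are
\[
\E_\nu e^{h-\E_\nu h}\le\E_\nu e^{|\nabla h|^2},\qquad
\E_\nu e^{h-\E_\nu h}\le e^{\operatorname{Lip}(h)^2/2}
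\]
for real Lipschitz $h$. The first is due to Bobkov and G\"otze \cite{BoG}, and the second is Herbst's inequality.

By \eqref{E:ball}, $u$ is $\frac1{12}$-Lipschitz on $\Omega_y$. Apply the second inequality to $4\xi u$ and average over a standard Gaussian variable $\xi$. This gives $\E_\nu e^{8(u-\E_\nu u)^2}\le2$. Since $\E_\nu u\le2$ and $\E_\nu|F|\le2$, the first inequality yields
\[
\E_\nu e^{2\re F}\le e^4\,\E_\nu e^{4u^2}\le C .
\]
Now $|e^F-1|\le|F|(1+e^{\re F})$, so the Cauchy--Schwarz inequality gives $|1-\ell(y)|\le Cb+Ce^{-cn}$.

If instead $a>1$ or $b>1$, the minimum in \eqref{E:tv} is at most $a+b$. The event $|y|>R$ has negligible probability. Hence $d_{TV}\le C\,\E(a+b)+Ce^{-cn}$. Finally,
\[
\E a^2=\|P\nabla\Psi(Z)\|_2^2,\qquad \E b^2=\|\Psi(Z)\|_2^2\le2\|P\nabla\Psi(Z)\|_2^2,
\]
the last step by Lemma \ref{L:bessel}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{T:main} and \ref{T:general}]
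For a general strategy, \eqref{E:Psi} and \eqref{E:chi} give
\begin{equation}\label{E:grad}
\|\nabla\Psi(Z)\|_2\le\frac{C\sqrt k}n+\sqrt n\sum_{\substack{2m-1\le d<L\\ d\text{ odd}}}(32K^2)^d\Big(\frac{2(k+d)}n\Big)^{d/2}\le C\delta .
\end{equation}
Indeed, the ratio of consecutive terms of the sum is at most $2e(32K^2)^2(k+d+2)/n$. This is at most $1/2$ when $\lambda$ and $\kappa$ are small. Proposition \ref{P:master} now gives $\Delta_k(X,G)\le C\delta$.

For an entry strategy, we claim that every trace monomial $N$ of odd degree $d\ge3$ satisfies
\begin{equation}\label{E:mono}
\|PN(Z)\|_2\le(C_0(k+d))^{(d-1)/2},
\end{equation}
with an absolute constant $C_0$. By \eqref{E:chi} and H\"older's inequality, the event $|Z|>3\sqrt k$ contributes at most $(2(k+2d))^{d/2}e^{-k/4}$, which is of the required size. On the event $|Z|\le3\sqrt k$ there are three cases.
\begin{enumerate}
\item If $N$ has a factor $\tr w_{2j}$, then $|N|\le|\tr w_{2j}|\,(3\sqrt k)^{d-2j}$. Since $\nabla\tr w_{2j}=2jw_{2j-1}$, Lemma \ref{L:bessel} and \eqref{E:chi} give $\|\tr w_{2j}(Z)\|_2\le3j\,(2(k+2j))^{j-1/2}$.
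\item If $N=w_3$, then $\|PN(Z)\|_2\le Ck$ by Lemma \ref{L:entries}.
\item If $N=w_d$ with $d\ge5$, then $|N|\le|w_4|\,(3\sqrt k)^{d-4}$, and $\|w_4(Z)\|_2\le Ck^{3/2}$ by Lemma \ref{L:entries}.
\end{enumerate}
This proves \eqref{E:mono}. Summing as in \eqref{E:grad},
\[
\|P\nabla\Psi(Z)\|_2\le\frac{C\sqrt k}{n}+\sum_{\substack{3\le d<L\\ d\text{ odd}}}(32K^2)^d\Big(\frac{C_0(k+d)}n\Big)^{(d-1)/2}\le\frac{Ck}n .
\]
Proposition \ref{P:master} completes the proof.
\end{proof}

\section{Optimality and Spectral Sums}\label{S:opt}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:main}]
By monotonicity we may assume that $k\le n^{2/3}$, with $k$ larger than a suitable constant. Put $h=\lfloor k/2\rfloor$. First read the vector $x$ formed by the top $h$ entries of the first column, and let $v=(x/|x|,0)\in\R^n$. Then use the measurements $ve_j^T$ for $2\le j\le h+1$, and call the vector of answers $x'$. For the matrix $G$, the pair $(x,x')$ is standard Gaussian.

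For $\sqrt n\,U$, condition on the first column. The vector $(\sqrt n\,v^TUe_j)_{j\ge2}$ is then uniform on the sphere of radius $(n-|x|^2)^{1/2}$ in $\R^{n-1}$. By \cite{DF}, the conditional law of $x'$ given $x$ is within $Ck/n$ in total variation of $N(0,s^2I_h)$, where
\[
s^2=\frac{n-|x|^2}{n-1}.
\]
By the Paley--Zygmund inequality, $|x|^2\ge h/2$ with probability bounded below, and then $1-s^2\ge h/(4n)$. The distance between $N(0,s^2I_h)$ and $N(0,I_h)$ is at least $c\min(1,\sqrt h\,|1-s^2|)$; see \cite{DMR}.

By the triangle inequality, the distance between the two transcripts is at least half the expected distance between the conditional law of $x'$ and $N(0,I_h)$. It is therefore at least $ck^{3/2}/n-Ck/n$, which suffices for large $k$.
\end{proof}

The same strategy shows that Theorem \ref{T:CM} does not extend to adaptive measurements. Indeed, $\E|x'|$ is at most $((n-h)/(n-2))^{1/2}$ times its Gaussian value, so the Wasserstein distance is at least of order $k^{3/2}/n$ for $k_0\le k\le n$.

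Higher moments can be estimated with more rounds.

\begin{lemma}\label{L:est}
Let $j\ge1$ and $1\le h\le n$. There is a strategy with $(2j-1)h+1$ measurements which, for every real $n\times n$ matrix $M$, gives an unbiased estimate of $n^{-1}\tr(M^TM)^j$ with variance at most $C_j\|M\|^{4j}n^{2j-2}/h^{2j-1}$.
\end{lemma}

\begin{proof}
Let $\xi,v_1,\dots,v_h$ be independent standard Gaussian vectors in $\R^n$. Let $S_1,\dots,S_{2j-1}$ be independent copies of $S=h^{-1}\sum_av_av_a^T$, independent of $\xi$. Put
\[
B=M^TS_{2j-1}MS_{2j-2}M^T\cdots S_1M,
\]
and use the estimate $\xi^TB\xi/n$. For a known vector $x$, either of $SMx$ and $SM^Tx$ can be computed from $h$ measurements. Working from right to left gives the stated total. The estimate is unbiased because $\E S=I$.

We have $\E S^2=(1+(n+1)/h)I\preceq(3n/h)I$, and so
\[
\E|B|^2\le n\|M\|^{4j}(3n/h)^{2j-1}.
\]
Also $\operatorname{Var}(\xi^TB\xi\mid B)\le2|B|^2$, and $\operatorname{Var}\tr(SQ)\le2|Q|^2/h$ for each fixed $Q$. The Efron--Stein inequality therefore gives
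\[
\operatorname{Var}\tr B\le(2j-1)\,\frac2h\,n\|M\|^{4j}(3n/h)^{2j-2}.
\]
Adding the two contributions and dividing by $n^2$ proves the lemma.
\end{proof}

With probability tending to one, $\|G\|\le3\sqrt n$, and $n^{-1}\tr(G^TG/n)^m\to\Cat_m$ in probability. Lemma \ref{L:est} with $j=m$ and Chebyshev's inequality thus prove the last assertion of Theorem \ref{T:general}.

For Theorem \ref{T:sums} we must compare two spectra, neither of which need resemble the Gaussian one. We do this in the presence of a Gaussian component.

\begin{proposition}\label{P:two}
Let $X=\sqrt n\,UDV^T$ and $X'=\sqrt n\,UD'V^T$ be independent of $G$. Suppose that $\|D\|,\|D'\|\le K$ and $|\mu_j(D)-\mu_j(D')|\le K/n$ for $1\le j<m$. Then
\[
\Delta_k(X+G,X'+G)\le C\delta .
\]
\end{proposition}

\begin{proof}
We may assume that $\delta$ is small, and we keep the conventions of Section \ref{S:main}. Let $\phi,\Lambda$ belong to $X$ and $\phi',\Lambda'$ to $X'$, and now put $\Psi=\Lambda'-\Lambda$. By Lemma \ref{L:cum}, this polynomial satisfies \eqref{E:Psi}. For small $\rho$, the last two properties in \eqref{E:ball} hold, and $\phi'-\phi e^\Psi$ is negligible on $|Z|\le2R$. In particular, Lemma \ref{L:invert} and \eqref{E:grad} apply to $\Psi$.

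Conditioning on $X$ or $X'$ shows that the two transcripts have densities
\[
p(y)=\E\gamma(y-PX),\qquad p'(y)=\E\gamma(y-PX'),
\]
where $P$ belongs to $y$. In the Fourier integral for $p'$, the Gaussian factor makes the region $|\theta|>R$ negligible. On the rest, replace $\phi'$ by $\phi e^\Psi$. Lemma \ref{L:invert} then gives
\[
p'(y)=\E\,q(y-PX)+O(e^{-cn})=\E\big[(\gamma\ell)(y-PX)\big]+O(e^{-cn}).
\]

For every $s$ we have $\gamma(y-PX)\le\exp(s^2|y|^2/2-s\,y\cdot(y-PX))$. Taking $s>0$ small and using Lemma \ref{L:subg}, we find $p(y)\le e^{-c|y|^2}$. Hence the integral of $p$ over $|y|>R$ is negligible.

For fixed $X$, the map $y\mapsto x=y-PX$ is triangular and preserves Lebesgue measure, and each $A_t$ is a function of $x_1,\dots,x_{t-1}$. Thus each value of $X$ defines an orthonormal strategy with standard Gaussian answers $x$, and
\[
\int(p-p')_+\le\sup\,\E|1-\ell(x)|+Ce^{-cn},
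\]
where the supremum is over such strategies.

Fix one of them, and let $Z_s$ be its complex martingale. Put $J=\E[e^{2\re\Psi(Z)};\,|Z|\le2R]$. By the Cauchy--Schwarz inequality,
\[
\E|1-\ell(x)|\le\|\Psi(Z)\|_2\,(1+\sqrt J)+Ce^{-cn}.
\]
Lemma \ref{L:bessel} and \eqref{E:grad} give $\|\Psi(Z)\|_2\le C\delta$. It remains to show that $J\le3$.

Let $\tau$ be the first time at which $|Z_s|=3\sqrt k$, or $k$ if there is no such time. By \eqref{E:ball} and \eqref{E:chi}, the event $\tau<k$ contributes to $J$ at most
\[
\E\big[e^{|Z|^2/6};\,\tau<k\big]\le(9e^{-3})^{k/2}\le1 .
\]
On the ball of radius $3\sqrt k$, \eqref{E:Psi} gives $|\nabla\Psi|\le C\delta$. By Lemma \ref{L:bessel}, the continuous martingale $N_s=2\re\Psi(Z_{s\wedge\tau})$ therefore satisfies
\[
\E\big[|N_k-N_\sigma|\,\big|\,\F_\sigma\big]\le C\delta\le\tfrac18
\]
for all stopping times $\sigma\le k$. The John--Nirenberg inequality \cite[Theorem 2.1]{Kaz} states that this condition implies $\E e^{|N_k-N_0|}\le2$. So the event $\tau=k$ contributes at most $2$.
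\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sums}]
For the upper bound, approximate $f$ to within less than $\varepsilon$ by a polynomial of degree at most $m$. Estimate each of the moments involved by Lemma \ref{L:est}, with $h$ a large multiple of $n^{1-1/(2m-1)}$.

For the lower bound, the Hahn--Banach theorem gives a signed measure on $[0,1]$, of total variation $1$, which annihilates the polynomials of degree less than $m$ and integrates $f$ to $E_{m-1}(f)$. Twice its positive and negative parts are probability measures $\nu$ and $\nu'$. Their first $m-1$ moments agree, and
\[
\int f\,d\nu-\int f\,d\nu'>2\varepsilon .
\]
Let $D$ and $D'$ be the nonnegative diagonal matrices whose squares list the $i/n$-quantiles of $\nu$ and $\nu'$. Then $|\mu_j(D)-\mu_j(D')|\le2/n$ for $j<m$. For a small constant $s>0$, put
\[
M=(1-3s)UDV^T+sG/\sqrt n,
\]
and define $M'$ in the same way from $D'$.

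With probability tending to one, $\|M\|\le1$ and the ordered singular values of $M$ are within $6s$ of those of $D$. The same holds for $M'$ and $D'$. Since $f$ is uniformly continuous, we can fix $s$ so that the two spectral sums lie, with probability tending to one, in fixed intervals more than $2\varepsilon$ apart. A successful estimator then forces $\Delta_k(M,M')\ge1/3-o(1)$.

Proposition \ref{P:two} applies to $\sqrt n\,M/s$ and $\sqrt n\,M'/s$, with $K$ depending on $s$ and $m$. It shows that $\delta\ge c$, and hence that $k\ge cn^{1-1/(2m-1)}$.
\end{proof}

\section{Cumulants of Invariant Matrices}\label{S:cum}

The important feature of the next lemma is that part (a) holds for degrees proportional to $n$.

\begin{lemma}\label{L:cum}
Let $X=\sqrt n\,UDV^T$, where $\|D\|\le K$ and $K\ge1$. Let $0<\lambda\le1/4$, and let $\Lambda$ be the Taylor polynomial of degree $L=\lfloor\lambda n\rfloor$ of $\log\phi$, where $\phi(Z)=\E e^{\ip ZX}$.
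\begin{enumerate}
\item[(a)] We have $\nabla\Lambda=\sum_{d<L,\ d\text{ odd}}n^{(1-d)/2}Q_d$, where $Q_d$ is a combination of trace monomials of degree $d$ and $\|Q_d\|_*\le(16K^2)^d$.
\item[(b)] For each odd $d$ there is a polynomial $\pi_d$, independent of $n$ and $D$, such that for $L>d$,
\[
\big\|Q_d-\pi_d\big(\mu_1(D),\dots,\mu_{(d+1)/2}(D)\big)\,w_d\big\|_*\le C_{d,K}/n .
\]
At the Catalan numbers, $\pi_1=1$ and $\pi_d=0$ for $d\ge3$.
\item[(c)] For all complex $Z$ with $|Z|\le e^{-2/\lambda}\sqrt n/(32K^2)$, we have $|\phi(Z)-e^{\Lambda(Z)}|\le2e^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=UDV^T$. For $W$ near zero, write
\[
\E_WF=\frac{\E[Fe^{n\ip WM}]}{\E e^{n\ip WM}},\qquad Y_r(W)=\E_W\,w_r(M)\quad(r\ge1).
\]
Let $Y_{r,d}$ be the homogeneous part of $Y_r$ of degree $d$. Since $\nabla\log\phi(Z)=\sqrt n\,Y_1(Z/\sqrt n)$, we have $Q_d=Y_{1,d}$.

Under $W\mapsto O_1WO_2^T$ with $O_1,O_2\in\mathcal O(n)$, the function $Y_r$ transforms in the same way as $w_r$. By the first fundamental theorem of invariant theory for the orthogonal group \cite{Weyl}, $Y_{r,d}$ is a combination of trace monomials, and it vanishes unless $d\equiv r\pmod2$.

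We now derive a recursion. Put $\xi=e_ae_b^T-e_be_a^T$, and differentiate at $t=0$ the constant function
\[
t\mapsto\E\big[w_r(e^{t\xi}M)\,e^{n\ip W{e^{t\xi}M}}\big].
\]
With $w=w_r(M)$, the derivative of the word is $\xi w$ for odd $r$ and $\xi w-w\xi$ for even $r$. Also
\[
\ip W{\xi M}=(MW^T)_{ba}-(MW^T)_{ab}.
\]
Take the $(a,j)$ entry of the resulting identity and sum over $a$. The derivative of the word contributes $(n-1)w_{bj}$ for odd $r$. For even $r$, where $w$ is symmetric, it contributes $nw_{bj}-\delta_{bj}\tr w$. Put $(\epsilon_r,\nu_r)=(1,0)$ for odd $r$, and $(\epsilon_r,\nu_r)=(0,\mu_{r/2}(D))$ for even $r$. We obtain
\[
(1-\epsilon_r/n)Y_r=\nu_rI+\E_W[WM^Tw]-\E_W[MW^Tw].
\]
Since $M^T$ has the same law as $M$, the first expectation is $WY_{r+1}(W^T)$. Differentiating $\E_Ww$ with respect to $W$ shows that the second is $Y_1W^TY_r+n^{-1}\mathcal DY_r$, where
\[
(\mathcal DY)_{bj}=\sum_{a,c}W_{ac}\frac{\partial Y_{aj}}{\partial W_{bc}} .
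\]
Therefore $Y_{r,0}=\nu_rI$, and for $d\ge1$,
\begin{equation}\label{E:rec}
\Big(1-\frac{\epsilon_r}n+\frac{\mathcal D}n\Big)Y_{r,d}=WY_{r+1,d-1}(W^T)-\sum_{a+b=d-1}Y_{1,a}W^TY_{r,b}.
\end{equation}

On degree $d$, the operator $\mathcal D$ has norm at most $d$ with respect to $\|\cdot\|_*$. To see this, differentiate one factor of a trace monomial at a time. The other traces are unchanged, and there are three possibilities.
\begin{enumerate}
\item A factor $W$ of the word $w_s$ returns $w_s$.
\item The factor $W^T$ in position $2i$ of $w_s$ returns $(\tr w_{2i})\,w_{s-2i}$.
\item Each of the $2j$ factors of a trace $\tr w_{2j}$ turns $(\tr w_{2j})\,w_s$ into $w_{s+2j}$.
\end{enumerate}
Each factor thus produces one trace monomial with coefficient one, and no power of $n$ appears.

The operations on the right of \eqref{E:rec} also send trace monomials to trace monomials, because $Ww_s(W^T)=w_{s+1}$ and $w_sW^Tw_{s'}=w_{s+s'+1}$ for odd $s$. If $1\le d\le n/2-1$, it follows that
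\[
\tfrac12\|Y_{r,d}\|_*\le\|Y_{r+1,d-1}\|_*+\sum_{a+b=d-1}\|Y_{1,a}\|_*\|Y_{r,b}\|_* .
\]
We have $\|Y_{r,0}\|_*\le K^r$. Induction on $d$, simultaneously for all $r$, and the Catalan recursion give
\[
\|Y_{r,d}\|_*\le K^{r+d}4^d\,\Cat_d\le K^{r+d}16^d .
\]
This proves (a).

For (b), define numbers by $c_{r,0}=\nu_r$ and
\[
c_{r,d}=c_{r+1,d-1}-\sum_{a+b=d-1}c_{1,a}c_{r,b}.
\]
Then $c_{r,d}$ is a polynomial in the $\nu_i$ with $i\le r+d$, and it vanishes unless $d\equiv r\pmod2$. By \eqref{E:rec} and induction, $\|Y_{r,d}-c_{r,d}w_d\|_*=O(1/n)$ for fixed $r$ and $d$. We take $\pi_d=c_{1,d}$.

When $\mu_j=\Cat_j$, the $\nu_r$ are the moments of the semicircle law $\varsigma$ on $[-2,2]$. For small $z$, put
\[
f_r(z)=\int\frac{x^r\,d\varsigma(x)}{1-xz+z^2}.
\]
The function $(1-xz+z^2)^{-1}$ generates the orthonormal polynomials of $\varsigma$, and so $f_1(z)=z$. It follows that $f_r=\nu_r+zf_{r+1}-zf_1f_r$. Thus the Taylor coefficients of $f_r$ are the $c_{r,d}$, and (b) follows.

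For (c), put $r_0=\sqrt n/(32K^2)$. On $|Z|\le r_0$, Lemma \ref{L:subg} gives $|\phi|\le e^n$, and (a) gives $|\Lambda|\le n$. The entire function $\phi-e^\Lambda$ vanishes at zero to order at least $L+1\ge\lambda n$. The Schwarz lemma, applied on complex lines through zero, bounds it by $2e^n(|Z|/r_0)^{\lambda n}$.
\end{proof}

\section*{Appendix}

\begin{lemma}\label{L:subg}
If $X=\sqrt n\,UDV^T$ and $\|D\|\le K$, then $|\E e^{\ip ZX}|\le e^{2K^2|Z|^2}$ for every complex $Z$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is real. In the polar decomposition $G=US$, the factor $U$ is Haar-distributed and independent of $S$, and $\E S=\alpha\sqrt n\,I$ for some $\alpha>0$. We have $\E\tr S^2=n^2$ and $\E\tr S^4\le3n^3$, so H\"older's inequality gives $\alpha^2\ge1/3$. By Jensen's inequality,
\[
\E e^{\sqrt n\ip BU}\le\E e^{\ip BG/\alpha}\le e^{3|B|^2/2}
\]
for real $B$. Condition on $V$ and take $B=ZVD$.
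\end{proof}

\begin{lemma}\label{L:decay}
Suppose also that $\mu_1(D)\ge1/2$. There is $c=c(K)>0$ such that, for large $n$ and every real $Z$,
\[
|\E e^{i\ip ZX}|\le(1+c|Z|^2/n)^{-cn}.
\]
\end{lemma}

\begin{proof}
Let $v$ be uniform on the unit sphere, and let $Q$ be an orthogonal projection of rank $h\ge4$. For $s\ge0$ and $0<b\le h/4$,
\begin{equation}\label{E:beta}
\E(1+s|Qv|^2)^{-b}\le(1+csh/n)^{-b}.
\end{equation}
Indeed, $x\mapsto(1+sx^{-1/b})^{-b}$ is concave and increasing, and
\[
\E|Qv|^{-2b}=\frac{\Gamma(h/2-b)\,\Gamma(n/2)}{\Gamma(h/2)\,\Gamma(n/2-b)}\le(Cn/h)^b .
\]

Consider first $\E e^{i\sqrt n\ip BU}$ for real $B$. Every symmetric matrix is orthogonally similar to one with constant diagonal. We may therefore assume that all columns $b_j$ of $B$ have length $|B|/\sqrt n$. Let $u_j$ be the columns of $U$, let $N=\lfloor n/4\rfloor$, and put
\[
s_a=\sqrt n\,(b_{2a-1}\cdot u_{2a-1}+b_{2a}\cdot u_{2a})\qquad(a\le N).
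\]
Multiply $U$ on the right by independent uniform rotations of the planes spanned by $e_{2a-1}$ and $e_{2a}$, and average over these rotations. This produces a product of Bessel functions $J_0$, with arguments at least $|s_a|$. Since $|J_0(x)|\le(1+cx^2)^{-1/4}$,
\[
|\E e^{i\sqrt n\ip BU}|\le\E\prod_{a\le N}(1+cs_a^2)^{-1/4}.
\]

Let $\rho_a$ be the distance from $b_{2a}$ to the span of $u_1,\dots,u_{2a-1}$. Given these columns, $s_a$ is a translate of $\rho_a\xi$, where $\xi$ has a density bounded by an absolute constant. The conditional mean of $(1+cs_a^2)^{-1/2}$ is thus at most the average of $(1+c\rho_a^2x^2)^{-1/2}$ over a fixed interval centered at zero. This average is at most $(1+c'\rho_a^2)^{-1/4}$. Successive conditioning gives
\[
\E\prod_{a\le N}(1+cs_a^2)^{-1/2}(1+c'\rho_a^2)^{1/4}\le1 .
\]
By the Cauchy--Schwarz and H\"older inequalities,
\[
|\E e^{i\sqrt n\ip BU}|^2\le\E\prod_{a\le N}(1+c'\rho_a^2)^{-1/4}\le\max_a\E(1+c'\rho_a^2)^{-N/4}.
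\]
Each $\rho_a^2$ has the law of $|B|^2|Qv|^2/n$ with $h\ge n/2$. So \eqref{E:beta} proves the lemma for $D=I$.

In general, condition on $V$ and take $B=ZVD$. For $Z\ne0$, the ratio $|B|^2/|Z|^2$ is a convex combination of random variables distributed as $|Dv|^2$. By convexity,
\[
|\E e^{i\ip ZX}|\le\E(1+c|Z|^2|Dv|^2/n)^{-cn}.
\]
At least $n/(4K^2)$ diagonal entries of $D^2$ are at least $1/4$. Decrease the exponent if necessary and apply \eqref{E:beta} once more.
\end{proof}

\begin{lemma}\label{L:density}
Under the hypotheses of Lemma \ref{L:decay}, if $k\le\kappa n$ with $\kappa$ small, then \eqref{E:density} is the density of the transcript of $X$ for every deterministic orthonormal Borel strategy.
\end{lemma}

\begin{proof}
For $t\le k$, $y\in\R^t$ and a real matrix $B$, put
\[
p_t(y,B)=(2\pi)^{-t}\int_{\R^t}e^{-i\theta\cdot y}\,\phi\Big(iB+i\sum_{s\le t}\theta_sA_s\Big)\,d\theta .
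\]
By Lemma \ref{L:decay}, the integral converges absolutely and is continuous in $B$. We show by induction that, for bounded Borel $h$,
\[
\E\big[h(y_1,\dots,y_t)\,e^{i\ip BX}\big]=\int h(y)\,p_t(y,B)\,dy .
\]
The case $t=0$ is trivial. Suppose that the identity holds for $t-1$. Then, almost surely, the conditional characteristic function of $X$ given the first $t-1$ answers $y$ is $p_{t-1}(y,B)/p_{t-1}(y,0)$. This holds first for a countable dense set of matrices $B$, and then for all $B$ simultaneously by continuity. We may therefore replace $B$ by $B+\theta_tA_t(y)$. The result is integrable in $\theta_t$, and Fourier inversion gives the identity for $t$. Finally, take $t=k$ and $B=0$.
\end{proof}

The last lemma uses the martingale $Z_s$ of Section \ref{S:main}.

\begin{lemma}\label{L:entries}
For an entry strategy, $\E|Pw_3(Z)|^2\le Ck^2$ and $\E|w_4(Z)|^2\le Ck^3$, where $C$ is an absolute constant.
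\end{lemma}

\begin{proof}
Let $H_r$ be the matrix with entries $\sup_s|w_r(Z_s)_{ij}|^2$, and define $H_r'$ in the same way from $Z_s^T$. Put $h_r=\max(|H_r|,|H_r'|)$ for $r\ge1$, and $h_0=1$. The matrix $N=\sum_tA_t$ has entries $0$ and $1$, and $|N|^2=k$.

Apply It\^o's formula to the $r$ factors of $w_r(Z_s)$. The quadratic variation of its $(i,j)$ entry is at most the $(i,j)$ entry of
\[
2r\sum_{\substack{a+b=r-1\\ a\text{ even}}}H_aNH_b'+2r\sum_{\substack{a+b=r-1\\ a\text{ odd}}}H_aN^TH_b .
\]
The same argument applies to $Z_s^T$. Use the Burkholder--Davis--Gundy inequality for the fourth moment of each entry, and sum over the entries. As the Hilbert--Schmidt norm is submultiplicative and $H_0=H_0'=I$,
\begin{equation}\label{E:bdg}
\E h_r^2\le Ck\sum_{a+b=r-1}\E h_a^2h_b^2\qquad(1\le r\le4).
\end{equation}

The variables $\xi_t=\sup_{t-1\le s\le t}|\beta_s-\beta_{t-1}|$ are independent and identically distributed, with finite moments of all orders. We have
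\[
h_1^2=\sum_t\xi_t^4,\qquad h_b\le\Big(\sum_t\xi_t^2\Big)^b .
\]
For a suitable $C$, the probability that $h_1^2>Ck$ decays faster than any power of $k$. It follows that $\E h_1^2h_b^2\le Ck\,\E h_b^2+C$ for $b=1,2$. Every term of \eqref{E:bdg} has $\min(a,b)\le1$, so induction gives $\E h_r^2\le Ck^r$ for $r\le4$.

The vector $Pw_3(Z)$ consists of $k$ entries of $w_3(Z)$, and $w_4(Z)$ has at most $k^2$ nonzero entries. By the Cauchy--Schwarz inequality,
\[
|Pw_3(Z)|^2\le\sqrt k\,h_3,\qquad |w_4(Z)|^2\le k\,h_4 .
\]
Taking expectations completes the proof.
\end{proof}

\end{document}
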